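\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Fluctuations of the Folding Energy of Random RNA]
{On the Order of the Fluctuations of the Folding Energy of Random RNA Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60C05; 60K35; 92D20}
\keywords{RNA secondary structure, non-crossing matching, central moments,
concentration function, cancellation norm.}

\begin{abstract}
The largest number of Watson--Crick pairs in a secondary structure on a
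uniformly random RNA word of length $n$ is shown to have variance of order
$n$. More precisely, its $r$-th absolute central moment is of order
$n^{r/2}$ for every $r\ge1$, and each of its values has probability
$O(n^{-1/2})$. The same is proved for the free energy of every non-degenerate
Nussinov--Jacobson model, at every positive temperature and for every letter
distribution, and for a class of models with loop energies. The main tool is a
deterministic inequality bounding the average cost of detaching a block from
the rest of the word.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $(X_i)_{i\ge1}$ be iid letters from a finite alphabet $\cA$, with
$p_a=\PP(X_1=a)>0$ for all $a\in\cA$, and fix an integer $\theta\ge0$. A
\emph{(secondary) structure} on $\{1,\dots,n\}$ is a set $S$ of disjoint pairs
$(i,j)$ with $j-i>\theta$, no two of which cross, that is, satisfy
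$i<i'<j<j'$. The \emph{loop} closed by $(i,j)\in S$ consists of the positions
of $[i,j]$ which are not strictly inside a pair nested in $(i,j)$. Given a word
$x\in\cA^n$, let $L_{ij}$ record the letters at these positions, in order, and
which of them are paired together. Let $|L_{ij}|$ be the number of these
positions. The \emph{score} of $S$, the negative of its energy, is
\begin{equation}\label{score}
\sigma(x,S)=\sum_{(i,j)\in S}\bigl(s(x_i,x_j)+t(L_{ij})\bigr).
\end{equation}
Here $s:\cA^2\to[-\infty,\infty)$ is symmetric, the value $-\infty$ marking
the forbidden pairs, and $t$ is any bounded real function of the loop. For a
temperature $T\ge0$, set
\[
F(x)=T\log\sum_S e^{\sigma(x,S)/T}\quad(T>0),\qquad
F(x)=\max_S\sigma(x,S)\quad(T=0),
\]
and let $F_n=F(X_1\cdots X_n)$.

The case $t=0$ is the model of Nussinov and Jacobson \cite{NJ}. The term $t$
allows for stacking energies and loop penalties, as in \cite{ZS}, and positive
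temperatures go back to \cite{Mc}. The basic example is the \emph{maximum
matching model} of \cite{NPGK}, where $T=0$, $t=0$, the alphabet consists of
complementary pairs ($A,U$ and $G,C$ for RNA), and $s$ equals $1$ on
complementary letters and $-\infty$ otherwise. If moreover $\theta=0$, then
$n-2F_n$ is the conjugation-invariant word norm, at time $n$, of a random walk
on a free group, see \cite{BGKM}, \cite{GK}.

Let $K$ bound $|t|$ and the finite values of $|s|$. There are at most $3^n$
structures, and two of them can be placed side by side, so
\begin{equation}\label{super}
0\le F(x)\le C_1|x|,\qquad F(xy)\ge F(x)+F(y),
\end{equation}
where $C_1=K+T\log3$. By Fekete's lemma,
\[
\gamma:=\lim_{n\to\infty}\frac{\E F_n}{n}=\sup_{n\ge1}\frac{\E F_n}{n}.
\]
Such first order results appear in Clote, Ferr\'e, Kranakis and Krizanc
\cite{CFKK}. For the uniform maximum matching model, Gadgil and Krishnapur
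\cite{GK} proved that a positive fraction of the letters stays unpaired and
that $F_n$ is concentrated about its mean. The standard deviation of $F_n$
matters in practice, since it normalizes the $z$-scores used to detect
structured RNA, and there it is estimated by simulation and regression
\cite{WHS}.

An upper bound comes from the following inequality, obtained by Rhee and
Talagrand \cite{RT} for symmetric functions and given in general by Houdr\'e
and Ma \cite[(1.3)]{HM}. If $Y$ is a function of $n$ iid variables, and
$Y^{(i)}$ is its value after the $i$-th variable is resampled, then for
$r\ge2$,
\begin{equation}\label{RT}
\|Y-\E Y\|_r\le(r-1)\Bigl(\sum_{i=1}^n\|Y-Y^{(i)}\|_r^2\Bigr)^{1/2}.
\end{equation}
At $T=0$ one letter changes $F$ by a bounded amount, so the fluctuations are
$O(\sqrt n)$. At $T>0$ one letter can change $F$ by an amount of order
$\log n$, but we will see that the conclusion is the same. In the other
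direction, we know of no earlier lower bound tending to infinity with $n$, even
for the maximum matching of uniform four-letter words. The main result shows
that $\sqrt n$ is the true order.

\begin{theorem}\label{main}
Let $T\ge0$ and $\theta\ge0$, and assume that
\begin{equation}\label{hyp}
F(v)>\gamma|v|\quad\text{for some word }v.
\end{equation}
Then there is $C<\infty$ such that, for all $n\ge1$,
\begin{equation}\label{anti}
\sup_{a\in\mathbb R}\PP(a\le F_n\le a+1)\le\frac{C}{\sqrt n}.
\end{equation}
Moreover, for every $r\ge1$ there are constants $0<c(r)\le C(r)<\infty$ such
that, for all large enough $n$,
\begin{equation}\label{moments}
c(r)\,n^{r/2}\le\E|F_n-\E F_n|^r\le C(r)\,n^{r/2}.
\end{equation}
\end{theorem}

Condition \eqref{hyp} asks only that some designed word fold better, per
letter, than a long random one. The next theorem verifies it. A \emph{helix} of
$S$ is a maximal family of pairs $(i,j),(i+1,j-1),\dots,(i+h-1,j-h+1)$ of $S$,
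and its score is the sum of the corresponding $h$ terms of \eqref{score}. Let
$M_h$ be the supremum of the scores of helices with $h$ pairs, and let
$M=\limsup_h M_h/h$.

\begin{theorem}\label{cases}
Whatever the probabilities $p_a>0$, condition \eqref{hyp} holds in each of the
following cases.
\begin{enumerate}
\item[(i)] $t=0$, $T>0$, and $s$ is not constant.
\item[(ii)] $t=0$, $T=0$, $\theta\ge1$, and $\max(s,0)$ is not constant.
\item[(iii)] The maximum matching model with $\theta=0$ and at least two
complementary pairs of letters.
\item[(iv)] Some pair of letters is forbidden, $M>0$, $\sup_h(M_h-hM)<0$, and
$T\ge0$ is small enough.
\end{enumerate}
\end{theorem}

If the non-constancy assumption in (i) or (ii) fails, then $F_n$ is
deterministic. So for $t=0$, as soon as $T>0$ or $\theta\ge1$, the variance is
either zero or of order $n$. The assumption on $M_h$ in (iv) says that
interrupting a helix costs energy.

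We reduce the lower bound to a random modification of the word which tends to
increase $F$. This scheme is due to Lember and Matzinger \cite{LM}, for longest
common subsequences. Houdr\'e and Ma \cite{HM} extended it to all central
moments and finite alphabets, and Amsalu, Houdr\'e and Matzinger \cite{AHM}
used it with long blocks. In those papers the bias comes from an asymmetry
built into the law of the words, and uniform RNA words have none. Our
modification overwrites a long block by a word which folds well on its own. The
difficulty is that the old block may be paired with distant parts of the word,
and the resulting loss must be controlled to within a small fraction of the
block length, uniformly in $n$. Lemma~\ref{pinch} does this. Because pairs do
not cross, the costs of detaching the blocks one at a time add up to roughly at
most twice the cost of cutting the whole word into a comparable number of
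pieces.

Section~\ref{s2} deduces Theorem~\ref{main} from a statement on the
modification, Theorem~\ref{bias}, which is proved in Section~\ref{s3}.
Theorem~\ref{cases} is proved in Section~\ref{s4}. Constants never depend on
$n$ or on the word $x$.

\section{Proof of Theorem~\ref{main}}\label{s2}

We follow $F$ as the number of copies of a well chosen block increases, and
show that it spends a bounded expected time in any unit interval.

Given $\ell\ge2$ and $n\ge\ell$, let $m=\lfloor n/\ell\rfloor$. Cut
$\{1,\dots,n\}$ into consecutive \emph{blocks} $B_1,\dots,B_m$ of length
$\ell$, followed by a possibly empty remainder $B_{m+1}$. Write $x_I$ for the
restriction of $x$ to an interval $I$, and $X=X_1\cdots X_n$. Given
$u\in\cA^\ell$, let $N(x)$ be the number of $b\le m$ with $x_{B_b}=u$. When
$N(x)<m$, let $\tilde x$ be the random word obtained by choosing one of the
other $m-N(x)$ blocks uniformly and overwriting it with $u$.

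\begin{theorem}\label{bias}
Assume \eqref{hyp}. There are $\ell\ge2$, a word $u\in\cA^\ell$ of probability
at most $1/4$, and constants $\lambda,C>0$ with the following property. For all
large enough $n$ there is $\cB_n\subset\cA^n$ such that
\begin{equation}\label{good}
\PP(X\notin\cB_n)\le Cn^{-5},
\end{equation}
and such that every $x\in\cB_n$ satisfies $N(x)\le m/2$ and
\begin{equation}\label{drift}
\E\,e^{-\lambda(F(\tilde x)-F(x))}\le e^{-\lambda/2}.
\end{equation}
\end{theorem}

Take this for granted until the end of the section, and let $n$ be large.
Define a Markov chain $X^0,\dots,X^m$ of words as follows. In $X^0$ the blocks
are independent, each distributed as $X_1\cdots X_\ell$ conditioned to differ
from $u$, and the remainder consists of independent letters of law $p$. Then
$X^{j+1}$ is obtained from $X^j$ by the operation $x\mapsto\tilde x$. The first
lemma is \cite[Lemma~2.1]{HM}, with blocks in the role of letters.

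\begin{lemma}\label{couple}
For $0\le j\le m$, the law of $X^j$ is that of $X$ given $N(X)=j$.
\end{lemma}

\begin{proof}
Under both laws, the set of blocks equal to $u$ is a uniform $j$-subset. Given
this set, the other blocks are independent and conditioned to differ from $u$,
and the remainder is independent and unconditioned.
\end{proof}

The variable $N=N(X)$ is binomial, so $\cJ=\{j:\PP(N=j)\ge n^{-2}\}$ is an
interval of integers. Let $O_n$ be the event that $X^j\in\cB_n$ for all
$j\in\cJ$. For $a\in\mathbb R$, let $V_a$ be the number of $j\in\cJ$ with
$F(X^j)\in[a,a+1]$.

\begin{lemma}\label{visits}
We have $\PP(O_n^c)=O(n^{-2})$ and, for every $a$,
\[
\E(V_a\mathbf 1_{O_n})\le\frac{e^\lambda}{1-e^{-\lambda/2}}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{couple} and \eqref{good}, $\PP(X^j\notin\cB_n)\le Cn^{-3}$ for
$j\in\cJ$, which gives the first claim.

Let $\tau$ be the first index counted by $V_a$, with $\tau=\infty$ if there is
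none. It is a stopping time. For $i\ge0$, let $A_i$ be the event that
$\tau<\infty$ and $X^\tau,\dots,X^{\tau+i-1}\in\cB_n$. Applying \eqref{drift}
$i$ times,
\[
\E\Bigl(e^{-\lambda(F(X^{\tau+i})-F(X^\tau))}\mathbf 1_{A_i}\Bigr)
\le e^{-\lambda i/2}.
\]
If $O_n$ occurs and $\tau+i$ is counted by $V_a$, then $A_i$ occurs and
$F(X^{\tau+i})-F(X^\tau)\le1$. By Markov's inequality this has probability at
most $e^{\lambda-\lambda i/2}$. Sum over $i\ge0$.
\end{proof}

The success probability of $N$ is fixed in $(0,1)$, so
$\max_j\PP(N=j)=O(n^{-1/2})$. Also $\PP(N\notin\cJ)\le(m+1)n^{-2}$. The two
lemmas now give, uniformly in $a$,
\begin{align*}
\PP(a\le F_n\le a+1)
&=\sum_j\PP(N=j)\,\PP\bigl(a\le F(X^j)\le a+1\bigr)\\
&\le\PP(N\notin\cJ)+\PP(O_n^c)+\max_j\PP(N=j)\,\E(V_a\mathbf 1_{O_n})\\
&=O(n^{-1/2}).
\end{align*}
This is \eqref{anti}, small values of $n$ being absorbed in the constant.
Covering by unit intervals, we get $\PP(|F_n-\E F_n|\le c\sqrt n)\le1/2$ for a
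small $c>0$ and all large $n$. The lower bound in \eqref{moments} follows, with
$c(r)=c^r/2$. The upper bound is Lemma~\ref{upper} below. \qed

\section{Proof of Theorem~\ref{bias}}\label{s3}

For a family $\cS$ of structures, define $F(x;\cS)$ as $F(x)$, with the sum or
the maximum restricted to $\cS$. In Sections~\ref{s31}--\ref{s33} the word $x$
is fixed and arbitrary. For $T>0$, $\langle\cdot\rangle$ denotes expectation
under the Gibbs measure, which gives $S$ the probability
$e^{(\sigma(x,S)-F(x))/T}$. Lemmas~\ref{empty} and \ref{pinch} are proved for
$T>0$. Their constants stay bounded as $T\downarrow0$, so they hold at $T=0$ by
continuity.

\subsection{Description of structures}\label{s31}

The score is nearly additive when a structure is split along a few intervals.

\begin{lemma}\label{colour}
Cut $\{1,\dots,n\}$ into at most $r$ intervals and give each a colour. Suppose
that the two ends of every pair of $S$ have the same colour, and let $S_c$ be
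the set of pairs of colour $c$. Then $\sigma(x,S)$ and $\sum_c\sigma(x,S_c)$
are both $-\infty$ or differ by at most $2Kr$.
\end{lemma}

\begin{proof}
The terms $s(x_i,x_j)$ agree. Let $(i,j)\in S_c$. If all the positions of its
loop in $S$ have colour $c$, it closes the same loop in $S_c$. Otherwise there
are positions $k,k+1$ of different colours such that $(i,j)$ is the innermost
pair of $S$ with $i\le k<j$. Each of the at most $r-1$ changes of colour
accounts in this way for at most one pair, whose term $t$ changes by at most
$2K$.
\end{proof}

Consequently, if $\cS$ consists of all the unions $\bigcup_cS_c$, with the
$S_c$ ranging independently over families $\cS_c$ of colour $c$, then
\begin{equation}\label{product}
\sum_cF(x;\cS_c)-2Kr\le F(x;\cS)\le\sum_cF(x;\cS_c)+2Kr.
\end{equation}

An interval $B$ is \emph{empty} in $S$ if no pair has an end in $B$, and
\emph{detached} if no pair has exactly one end in $B$. Set
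\[
U_B(x)=F(x)-F(x;B\text{ empty}),\qquad
\Delta_B(x)=F(x)-F(x;B\text{ detached}),
\]
so that $0\le\Delta_B\le U_B$. The quantity $\Delta_B$ is a version of the
pinching free energy of Bundschuh and Hwa \cite{BH}. An empty interval meets at
most one loop. Hence, if $x$ and $x'$ agree outside $B$,
\begin{equation}\label{blind}
|F(x;B\text{ empty})-F(x';B\text{ empty})|\le2K.
\end{equation}

We first need a crude bound on the tails of these costs.

\begin{lemma}\label{empty}
Let $\ell\ge1$ and $\rho=1/(2(1+T)\ell)$. There is $C_2=C_2(\ell)$ such that,
for every family of disjoint non-empty intervals $B$ of length at most $\ell$,
\[
\sum_Be^{\rho U_B(x)}\le C_2n.
\]
\end{lemma}

\begin{proof}
Let $R=R(S,B)$ be the set of the at most $\ell$ pairs with an end in $B$.
Removing a pair deletes its own term from \eqref{score} and changes at most one
other loop. So $\sigma(x,S)\le\sigma(x,S\setminus R)+4K\ell$.

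List the pairs of $R$ by increasing value of $j-i$. For each of them, record
one end lying in $B$, whether it is the left or the right end, and $|L_{ij}|$.
This list and $S\setminus R$ determine $S$. Indeed, when a pair is to be
restored, all the pairs nested in it are already present, and its other end is
found by counting $|L_{ij}|$ positions along its loop. Since
$\sum_{k\ge2}k^{-2}\le1$, summing over the possible lists gives
\[
\Bigl\langle\prod_{(i,j)\in R}|L_{ij}|^{-2}\Bigr\rangle
\le e^{(4K\ell-U_B)/T}\sum_{h=0}^\ell(2\ell)^h .
\]
By Jensen's inequality,
\[
U_B\le4K\ell+T(\ell+1)\log(2\ell)
+2T\Bigl\langle\sum_{(i,j)\in R}\log|L_{ij}|\Bigr\rangle .
\]
As $2T\rho\le1/\ell$ and $|R|\le\ell$, a second use of Jensen's inequality
yields
\[
e^{\rho U_B}\le C\Bigl\langle\prod_{(i,j)\in R}|L_{ij}|^{1/\ell}\Bigr\rangle
\le C\Bigl\langle1+\sum_{(i,j)\in R}|L_{ij}|\Bigr\rangle ,
\]
with $C$ depending only on $K$ and $\ell$. A pair belongs to $R(S,B)$ for at
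most two intervals $B$. A position lies on at most two loops, so
$\sum_{(i,j)\in S}|L_{ij}|\le2n$. The lemma follows with $C_2=5C$.
\end{proof}

We now describe how a structure links different blocks. For example, take
$\theta=0$, $\ell=4$ and
\[
\begin{array}{cccc|cccc|cccc}
G&A&U&G&A&A&A&U&C&G&C&C\\
(&(&)&(&\cdot&\cdot&(&)&)&(&)&)
\end{array}
\]
The second block is detached. The first and third are linked by the pairs
$(1,12)$ and $(4,9)$. The positions lying between these two pairs can be
refolded without disturbing the rest of the structure.

\begin{definition}
Let $1\le b<b'\le m+1$. If $S$ has pairs joining $B_b$ to $B_{b'}$, let
$I\subset B_b$ and $I'\subset B_{b'}$ be the smallest intervals containing
their left and right ends, and set $\Pi_{bb'}=(I,I')$. We call $D=I\cup I'$ a
\emph{duplex}, and say that it is \emph{incident} to $b$ and to $b'$, written
$D\sim b$ and $D\sim b'$. If there are no such pairs, set
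$\Pi_{bb'}=\emptyset$. The family $\Pi=(\Pi_{bb'})_{b<b'}$ is the
\emph{skeleton} of $S$.
\end{definition}

\begin{lemma}\label{skeleton}
A pair of $S$ with one end in a duplex has both ends in it. The duplexes of $S$
are disjoint and number at most $2m$. There are at most $\ell^{16m}$ skeletons.
\end{lemma}

\begin{proof}
The pairs joining $B_b$ to $B_{b'}$ are nested. If $(i_1,j_1)$ is the outermost
and $(i_2,j_2)$ the innermost, then $I=[i_1,i_2]$ and $I'=[j_2,j_1]$. A pair
with exactly one end in $I\cup I'$ would cross one of these two pairs.

If two duplexes meet, then an endpoint of an interval of one lies in the other.
The pair at this endpoint joins two blocks and lies in both duplexes. So the
two duplexes are incident to the same blocks, and they coincide.

Join $b$ to $b'$ when $\Pi_{bb'}\ne\emptyset$. This graph on $m+1$ ordered
vertices has no crossing edges. It is therefore outerplanar and has at most
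$2m$ edges. By matching brackets, it is determined by its sequences of left and
right degrees, each of which can be chosen in at most
$\binom{3m+1}{m+1}\le2^{4m}$ ways. Each edge leaves at most $\ell^4$ choices
for $(I,I')$, and $2^{8m}\ell^{8m}\le\ell^{16m}$.
\end{proof}

For a duplex $D=I\cup I'$, let $\cS(D)$ be the family of structures which have
all their ends in $D$ and contain $(\min I,\max I')$ and $(\max I,\min I')$. A
pair with both ends outside $D$ crosses no pair lying within $I$ or within
$I'$. It crosses a pair joining $I$ to $I'$ if and only if it crosses
$(\min I,\max I')$. Hence the following two operations turn $S$ into another
structure, and they can be performed independently on different duplexes.
\begin{enumerate}
\item[(a)] Replace the pairs in $D$ by any member of $\cS(D)$. The skeleton
does not change.
\item[(b)] Replace the pairs in $D$ by any structure on $I$ together with any
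structure on $I'$. The entry of the skeleton corresponding to $D$ becomes
$\emptyset$, and the other entries do not change.
\end{enumerate}

\subsection{The cost of detaching a block}\label{s32}

Let
\[
\Gamma(x)=\max_{\mathcal I}\Bigl(F(x)-\sum_{I\in\mathcal I}F(x_I)\Bigr),
\]
where $\mathcal I$ ranges over the partitions of $\{1,\dots,n\}$ into at most
$9m$ intervals.

\begin{lemma}\label{pinch}
For every word $x$,
\[
\sum_{b=1}^m\Delta_{B_b}(x)\le2\Gamma(x)+(108K+32T\log\ell)\,m .
\]
\end{lemma}

\begin{proof}
For a skeleton $\pi$, write $F(x;\pi)$ for the restriction of $F$ to the
structures with that skeleton. Under the Gibbs measure, the law of $\Pi$ is
$P(\pi)=e^{(F(x;\pi)-F(x))/T}$. Let $\pi^b$ be obtained from $\pi$ by setting
to $\emptyset$ all the entries involving $b$. Let $d_b(\pi)$ be the number of
duplexes of $\pi$ incident to $b$. Finally, for $D=I\cup I'$, set
\[
g(D)=F(x;\cS(D))-F(x_I)-F(x_{I'}).
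\]

\emph{Step 1: refolding the duplexes at one block.} Fix $b$, and $\pi$ with
$P(\pi)>0$. By (a), a structure with skeleton $\pi$ consists of a member of
$\cS(D)$ for each $D\sim b$, and of a remaining part ranging over some family
$\mathcal R$, all chosen independently. By (b), a member of $\mathcal R$
together with arbitrary structures on the $2d_b$ intervals of these duplexes is
a structure with skeleton $\pi^b$. Apply \eqref{product} to both families, with
$r=4d_b+1$. The term $F(x;\mathcal R)$ cancels, leaving
\begin{equation}\label{one}
F(x;\pi)-F(x;\pi^b)\le\sum_{D\sim b}g(D)+4K(4d_b(\pi)+1).
\end{equation}

\emph{Step 2: summing over the blocks.} Let $Q$ be the law of $\Pi^b$, and let
$H$ denote Shannon entropy. The block $B_b$ is detached in every structure
whose skeleton is in the support of $Q$. Thus
\[
e^{-\Delta_{B_b}/T}\ge\sum_{\pi:\,Q(\pi)>0}P(\pi)
=\Bigl\langle\frac{P(\Pi^b)}{Q(\Pi^b)}\Bigr\rangle .
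\]
Since $H(\Pi)-H(\Pi^b)=H(\Pi\mid\Pi^b)$, Jensen's inequality gives
\begin{equation}\label{two}
\Delta_{B_b}\le\bigl\langle F(x;\Pi)-F(x;\Pi^b)\bigr\rangle+T\,H(\Pi\mid\Pi^b).
\end{equation}
The entropies are summed as in the usual proof of Shearer's inequality, see
\cite{MT}. Order the two-element subsets $e$ of $\{1,\dots,m+1\}$. By the chain
rule, and because conditioning reduces entropy,
\[
H(\Pi\mid\Pi^b)\le\sum_{e\ni b}H\bigl(\Pi_e\mid(\Pi_{e'})_{e'<e}\bigr).
\]
Each $e$ contains two values of $b$, so by Lemma~\ref{skeleton},
\[
\sum_{b=1}^{m+1}H(\Pi\mid\Pi^b)\le2H(\Pi)\le32m\log\ell .
\]
Likewise each duplex is incident to exactly two values of $b$, and
$\sum_b(4d_b+1)\le18m$. Sum \eqref{one} and \eqref{two} over $b\le m+1$ and
drop the non-negative term $\Delta_{B_{m+1}}$. This gives
\begin{equation}\label{three}
\sum_{b=1}^m\Delta_{B_b}\le2\Bigl\langle\sum_Dg(D)\Bigr\rangle
+(72K+32T\log\ell)\,m,
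\end{equation}
where the inner sum is over all the duplexes of $\Pi$.

\emph{Step 3: refolding everything else.} Fix $\pi$ with $P(\pi)>0$. The
intervals of its duplexes and the maximal intervals $J$ of their complement
partition $\{1,\dots,n\}$ into at most $8m+1\le9m$ intervals. A member of
$\cS(D)$ for each $D$, together with an arbitrary structure on each $J$, forms
a structure. By \eqref{product},
\[
F(x)\ge\sum_DF(x;\cS(D))+\sum_JF(x_J)-18Km .
\]
Hence $\sum_Dg(D)\le\Gamma(x)+18Km$. Inserting this in \eqref{three} ends the
proof.
\end{proof}

\subsection{The effect of overwriting a block}\label{s33}

\begin{lemma}\label{overwrite}
If $x'$ is obtained from $x$ by overwriting a block $B$ with $u$, then
\[
F(x')-F(x)\ge F(u)-F(x_B)-\Delta_B(x)-14K .
\]
\end{lemma}

\begin{proof}
A structure in which $B$ is detached is the union of an arbitrary structure on
$B$ and an arbitrary structure in which $B$ is empty. So \eqref{product}, with
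$r=3$, gives
\begin{align*}
F(x)-\Delta_B(x)&\le F(x_B)+F(x;B\text{ empty})+6K,\\
F(x')&\ge F(u)+F(x';B\text{ empty})-6K .
\end{align*}
Subtract, and use \eqref{blind}.
\end{proof}

\subsection{Probabilistic estimates}

The upper bound on the moments does not require \eqref{hyp}.

\begin{lemma}\label{upper}
For every $r\ge1$ and $n\ge1$, $\E|F_n-\E F_n|^r\le C(r)\,n^{r/2}$.
\end{lemma}

\begin{proof}
It suffices to treat $r\ge2$. Let $X^{(i)}$ be $X$ with its $i$-th letter
resampled. By \eqref{blind},
\[
|F(X)-F(X^{(i)})|\le U_{\{i\}}(X)+U_{\{i\}}(X^{(i)})+2K,
\]
and the two random terms on the right have the same law. Lemma~\ref{empty},
with $\ell=1$, then gives $\sum_i\|F(X)-F(X^{(i)})\|_r^r=O(n)$. By H\"older's
inequality, $\sum_i\|F(X)-F(X^{(i)})\|_r^2=O(n)$, and \eqref{RT} applies.
\end{proof}

We can now choose the parameters of Theorem~\ref{bias}. Let $v$ be as in
\eqref{hyp}, and set
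\[
\eta=\frac{F(v)}{|v|}-\gamma>0,\qquad\varepsilon=\frac{\eta}{26}.
\]
Choose $k$ with $\E F_k\ge(\gamma-\varepsilon)k$. The alphabet has at least two
letters, since otherwise $F(v)=\E F_{|v|}\le\gamma|v|$. Hence we can choose a
multiple $\ell\ge2$ of $|v|$ so large that the word $u=vv\cdots v$ of length
$\ell$ has probability at most $1/4$, and that
\begin{equation}\label{ell}
\frac{\eta\ell}{2}-36C_1k-230K-64T\log\ell\ge1 .
\end{equation}
By \eqref{super}, $F(u)\ge(\gamma+\eta)\ell$.

Let $y_1,\dots,y_{\lfloor n/k\rfloor}$ be the consecutive disjoint subwords of
$x$ of length $k$. Let $\cB_n$ be the set of words $x$ such that
\[
F(x)\le(\gamma+\varepsilon)m\ell,\qquad
\sum_jF(y_j)\ge(\gamma-2\varepsilon)m\ell,\qquad N(x)\le\frac m2 .
\]
Since $\E F_n\le\gamma(m+1)\ell$, Lemma~\ref{upper} with $r=10$ shows that the
first condition fails with probability $O(n^{-5})$. The other two concern sums
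of bounded iid variables. By Hoeffding's inequality they fail with
exponentially small probability. This proves \eqref{good}.

Fix $x\in\cB_n$. A partition into at most $9m$ intervals splits at most $9m$ of
the $y_j$. So \eqref{super} gives
\[
\Gamma(x)\le F(x)-\sum_jF(y_j)+9C_1km\le3\varepsilon m\ell+9C_1km .
\]
Let $B$ be the random block overwritten in $\tilde x$. It is uniform among at
least $m/2$ blocks. Since the costs are non-negative, Lemma~\ref{pinch} yields
\[
\E\Delta_B(x)\le12\varepsilon\ell+36C_1k+216K+64T\log\ell .
\]
By \eqref{super}, the average of $F(x_{B_b})$ over all $b\le m$ is at most
$F(x)/m\le(\gamma+\varepsilon)\ell$. The blocks equal to $u$ exceed this value,
so also $\E F(x_B)\le(\gamma+\varepsilon)\ell$. Set
\[
\xi=F(u)-F(x_B)-\Delta_B(x)-14K .
\]
Then $F(\tilde x)-F(x)\ge\xi$ by Lemma~\ref{overwrite}. As
$\eta-13\varepsilon=\eta/2$, the preceding estimates and \eqref{ell} give
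$\E\xi\ge1$.

Finally, $|\xi|\le C_1\ell+14K+U_B(x)$ and $n\le2m\ell$. By Lemma~\ref{empty},
$\E e^{\rho|\xi|}$ is thus bounded by a constant independent of $n$ and $x$.
From $e^{-z}\le1-z+z^2e^{|z|}$ we obtain, for $0<\lambda\le\rho/2$,
\[
\E e^{-\lambda\xi}\le1-\lambda+C\lambda^2 .
\]
For $\lambda$ small enough the right side is at most $e^{-\lambda/2}$. This
proves \eqref{drift}, and with it Theorem~\ref{bias}. \qed

\section{Proof of Theorem~\ref{cases}}\label{s4}

\subsection{Positive temperature}

Consider case (i). Let $W=e^{s/T}$, $w=\E W(X_1,X_2)>0$ and
$Z(x)=e^{F(x)/T}$. Suppose that \eqref{hyp} fails, so that
$Z(x)\le e^{\gamma n/T}$ on $\cA^n$. By Jensen's inequality,
$\E Z(X)\ge e^{\gamma n/T-o(n)}$. Therefore, under
\[
\widetilde\PP(x,S)=\frac{\PP(X=x)}{\E Z(X)}\prod_{(i,j)\in S}W(x_i,x_j),
\]
the law of the word is at most $e^{o(n)}$ times that of $X$. Let $h=\theta+1$,
and let $f$ be a real function on $\cA^2$. Under $\PP$, any fixed deviation of
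the average of the $f(X_i,X_{i+h})$ from its mean is exponentially unlikely. It
follows that
\begin{equation}\label{same}
\frac1n\sum_{i=1}^{n-h}\widetilde\E f(x_i,x_{i+h})\longrightarrow\E f(X_1,X_2).
\end{equation}

Under $\widetilde\PP$, a structure $S$ has probability $w^{|S|}/z_n$, where
$z_n=\sum_Sw^{|S|}$. Given $S$, the unpaired letters and the pairs of letters
are independent, with respective laws $p_a$ and $p_ap_bW(a,b)/w$. Inserting a
pair enclosing $\theta$ unpaired positions into a shorter structure shows that
\[
\widetilde\PP\bigl((i,i+h)\in S\bigr)\ge\frac{w\,z_{n-h-1}}{z_n},
\qquad1\le i\le n-h .
\]
Since $1\le z_n\le(3\max(1,w))^n$, the right side is bounded below by a
positive constant for infinitely many $n$. We restrict to those $n$.

Let $\phi(a)=\sum_bp_bW(a,b)$. Given $S$, the mean of $\phi(x_i)$ is $w$ if $i$
is unpaired and $\E\phi(X_1)^2/w$ if $i$ is paired. The latter exceeds $w$
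unless $\phi$ is constant. So \eqref{same}, with $f(a,b)=\phi(a)$, forces
$\phi\equiv w$.

Every letter then has law $p$ given $S$. The conditional mean of
$W(x_i,x_{i+h})$ is $w$ if $(i,i+h)\notin S$, and it is $\E W(X_1,X_2)^2/w$
otherwise. The latter exceeds $w$ because $W$ is not constant. This contradicts
\eqref{same} with $f=W$.

\subsection{Zero and low temperature}

Call a structure \emph{$\delta$-tight} if it has at most $\delta n$ unpaired
positions and at most $\delta n$ pairs of the form $(i,i+1)$.

\begin{lemma}\label{tight}
Let $\mathcal P$ be a proper subset of $\cA^2$. For $\delta>0$ small enough,
the probability that some $\delta$-tight structure $S$ satisfies
$(X_i,X_j)\in\mathcal P$ for all $(i,j)\in S$ tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $S$ as a string of brackets and dots, and count the places where the
symbol changes. At most $2\delta n$ changes involve a dot, and at most
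$\delta n$ are of the form ``$()$''. Two changes of the form ``$)($'' are
separated by a change of another form. So there are at most $6\delta n+1$
changes. The number of $\delta$-tight structures is thus at most
$e^{\psi(\delta)n}$ for large $n$, where $\psi(\delta)\to0$ as $\delta\to0$.
Each of them has the stated property with probability at most
$q^{(1-\delta)n/2}$, where $q=\PP((X_1,X_2)\in\mathcal P)<1$.
\end{proof}

In case (ii), let $s_*=s(a,b)>0$ be the largest value of $s$. The set
$\mathcal P$ on which it is attained is a proper subset of $\cA^2$. The words
$a^{j+\theta}b^j$ show that $\sup_vF(v)/|v|\ge s_*/2$. Share the score of each
pair equally between its two ends. A position which is not in a pair of
$\mathcal P$ receives at most $s_*/2-\kappa$, for some fixed $\kappa>0$. So if
$F_n\ge(s_*/2-\kappa\delta)n$, the pairs of an optimal structure whose letters
are in $\mathcal P$ leave at most $\delta n$ positions unpaired. As
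$\theta\ge1$, they form a $\delta$-tight structure. Since $F_n\le s_*n/2$
always, Lemma~\ref{tight} gives $\gamma<s_*/2$, and \eqref{hyp} follows.

In case (iv), first take $T=0$. Replacing the innermost loop of a helix by one
with $\theta$ unpaired letters changes the score of the helix by at most $2K$.
Hence $\sup_vF(v)/|v|\ge M/2$. With $\kappa=\inf_h(hM-M_h)>0$, a structure with
$j$ unpaired positions and $j'$ helices has score at most
$M(n-j)/2-\kappa j'$. Each helix contains at most one pair $(i,i+1)$. So any
structure of score at least $Mn/2-\delta n\min(M/2,\kappa)$ is $\delta$-tight.
Lemma~\ref{tight}, with $\mathcal P$ the set of allowed pairs, gives
$\gamma<M/2$. Passing to $T>0$ does not decrease $F(v)$, and increases $\gamma$
by at most $T\log3$. Thus \eqref{hyp} holds for all small $T$.

In case (iii), a word made of two complementary letters has $F(v)/|v|=1/2$.
View the $k\ge2$ complementary pairs as the generators of a free group and
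their inverses. By Kesten's theorem \cite{Ke}, convolution by the uniform law
on these $2k$ letters has norm $\sqrt{2k-1}/k<1$ on the square-summable
functions. The law $p$ dominates a positive multiple of the uniform law, so
convolution by $p$ also has some norm $\varrho<1$. A random word of length $j$
therefore reduces to the identity with probability at most $\varrho^j$. The
paired letters of a structure of finite score spell such a word. Hence
\[
\PP\Bigl(F_n\ge\frac{(1-\delta)n}{2}\Bigr)
\le\sum_{j\le\delta n}\binom nj\varrho^{\,n-j},
\]
which tends to $0$ if $\delta$ is small. So $\gamma<1/2$, and the proof of
Theorem~\ref{cases} is complete. \qed

\begin{remark}
(i) By Theorem~\ref{main}, the variables $(F_n-\E F_n)/\sqrt n$ are tight, and
each of their subsequential limits has a bounded density. We do not identify
these limits, and under \eqref{hyp} alone they need not be normal. For
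instance, let $T=\theta=0$ and $t=0$, and let the letters be uniform on
$\{A,U,G\}$, with score $1$ for pairing $A$ with $U$ and all other pairs
forbidden. Then $F_n$ is the smaller of the numbers of $A$'s and $U$'s, and the
limit is the minimum of two correlated normal variables. Whether the limit is
normal for four uniform letters is not decided here.

(ii) We have assumed that $t$ is bounded, so penalties growing with the length
of a loop must be truncated at some fixed length. For a particular experimental
table of energies, \eqref{hyp} remains to be checked unless
Theorem~\ref{cases}(iv) applies. It suffices to exhibit one word whose value of
$F$ per letter exceeds an upper bound for $\gamma$.
\end{remark}

\end{document}
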